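\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ag}[1]{\|#1\|_{\mathcal A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}

\title{On invariant subspaces of typical commuting contractions}
\author{Claude}
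\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $2\le d\le\infty$ a typical commuting $d$-tuple of Hilbert space contractions, in the strong-star topology, has a non-trivial joint invariant subspace. Moreover, its commutant is the weakly closed algebra that it generates, and this algebra is hyperreflexive. For $d\ge3$ such a tuple violates von Neumann's inequality. The main tool is a Hilbert space of scalar-valued functions on the polydisc whose multiplier algebra is the Schur--Agler algebra, completely isometrically.
\end{abstract}

\section{Introduction}

A property of the points of a Polish space is \emph{typical} if the points which lack it form a meager set. When a property is known to fail somewhere, this notion lets us ask whether the failures are exceptional. The existence of invariant subspaces is now such a property: there are non-scalar Hilbert space operators without non-trivial hyperinvariant subspaces \cite{OA}, and even without non-trivial invariant subspaces \cite{Cl}.

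The generic form of the invariant subspace problem was posed by S.~Grivaux, \'E.~Matheron and Q.~Menet \cite{GMM}. For one Hilbert space contraction and the strong-star topology, they obtained a positive answer from the theorem of S.~Brown, B.~Chevreau and C.~Pearcy \cite{BCP}. The present paper solves the corresponding problem in several variables:
\begin{quote}
\emph{Does a typical commuting $d$-tuple of contractions have a non-trivial joint invariant subspace?}
\end{quote}
The published criteria that we know for tuples with rich spectrum assume a unitary dilation \cite{Es}, von Neumann's inequality \cite{KO}, or polynomial boundedness \cite{AM}. By And\^o's theorem \cite{An} these assumptions hold for all pairs, so for $d=2$ we claim novelty only for our statements about the commutant. For $d\ge3$ the situation is different. A typical tuple violates von Neumann's inequality, and it is polynomially bounded only if every commuting $d$-tuple of contractions is (Proposition \ref{spec}). We are not aware of an earlier result on invariant subspaces of typical tuples in this range.

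The paper is arranged as follows. In Section \ref{snil} we approximate arbitrary commuting contractions by commuting nilpotent matrices. Approximations of this kind are known; see \cite{CS} for one contraction, \cite{CD} for algebras of functions, and \cite{Kn} for the consequence we draw about norms. We give a short direct proof.

Section \ref{sagler} deals with the Schur--Agler algebra \cite{Ag}. M.~Mittal and V.~Paulsen \cite{MP} represented it as the algebra of multipliers of a space of vector-valued functions. We show that a space of scalar-valued functions suffices. We also show that the tuples of multiplication operators on such spaces are dense among all commuting tuples of contractions.

Section \ref{styp} contains the main theorem. The commutant of a typical tuple is the weakly closed algebra generated by the tuple, and it is hyperreflexive with constant at most $3$. Hence a typical tuple has many joint invariant subspaces, all of them hyperinvariant. The last steps of the proof are S.~Brown's approximation scheme \cite{Br}, in the form given to it in \cite{BFP}, and an argument of H.~Bercovici \cite{Be}. We end with some open problems.

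Let us comment on the setting. The scheme of \cite{Br} is normally run in the predual of $H^\infty$, which is where von Neumann's inequality enters. We run it in the predual of the commutant instead. The norm of that predual is an upper semicontinuous function of the tuple in the strong-star topology, and this is our reason for working with that topology. We do not settle the problem for the strong topology.

\section{Preliminaries}\label{sprel}

Throughout, $H$ is a complex separable Hilbert space of infinite dimension, and $2\le d\le\infty$. The letter $n$ denotes an integer with $2\le n\le d$. We write $P_K$ for the orthogonal projection onto a closed subspace $K$, and $\|\cdot\|_1$ for the trace norm. The rank one operator $x\otimes y$ is normalized so that $\tr(A(x\otimes y))=\ip{Ax,y}$.

Let $\CC_d$ be the set of $d$-tuples $T=(T_i)$ of pairwise commuting contractions on $H$. A sequence $T^k$ converges to $T$ in the \emph{strong-star topology} if $T^k_ix\to T_ix$ and $(T_i^k)^*x\to T_i^*x$ for all $i$ and all $x\in H$. In this topology the contractions form a Polish space (see e.g.\ \cite[Section 2]{EM}), on which multiplication is continuous. So $\CC_d$ is Polish, too. All topological notions on $\CC_d$ refer to this topology.

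Let $\PP_n$ be the algebra of polynomials in $z_1,\dots,z_n$, and let $\PP=\bigcup_n\PP_n$. For $T\in\CC_d$ we denote by $\WW(T)$ the closure of $\{p(T)\colon p\in\PP\}$ in the weak operator topology, by $\{T\}'$ the algebra of operators commuting with every $T_i$, and by $\Lat T$ the set of closed subspaces invariant under every $T_i$. A closed subspace is \emph{hyperinvariant} if it is invariant under $\{T\}'$. A tuple $S$ is \emph{nilpotent} if $S^\alpha=0$ whenever $|\alpha|$ is large enough.

We write $H^2$ and $A^2$ for the Hardy and Bergman spaces of $\D^n$. The monomials are orthogonal in both, with $\|z^\alpha\|_{H^2}=1$ and $\|z^\alpha\|_{A^2}^2=\prod_i(\alpha_i+1)^{-1}$.

\begin{defin}
The \emph{Agler norm} of a holomorphic function $F$ on $\D^n$, with scalar or square matrix values, is
\[
\ag{F}=\sup\{\|F(T)\|\colon T\in\CC_n,\ \max_i\|T_i\|<1\},
\]
where $F(T)$ is defined by the Taylor series. The scalar functions of finite Agler norm form the \emph{Schur--Agler algebra}.
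\end{defin}

The Agler norm dominates the supremum norm. The inequality $\|F(T)\|\le\ag{F}$ extends to all commuting tuples of contractions if $F$ is a polynomial, and to all nilpotent ones for arbitrary $F$: apply it to $rT$ and let $r\uparrow1$. For $p\in\PP$ the number $\ag p$ does not depend on the choice of $n$ with $p\in\PP_n$.

\begin{defin}
For $T\in\CC_d$ and a trace class operator $C$, set
\[
\|C\|_T=\sup\{|\tr(AC)|\colon A\in\{T\}',\ \|A\|\le1\}.
\]
\end{defin}

This is a seminorm satisfying $|\tr C|\le\|C\|_T\le\|C\|_1$.

\begin{lem}\label{usc}
Let $T^k\to T$ in $\CC_d$, and let $A_k\in\{T^k\}'$ be contractions. Then a subsequence of $(A_k)$ converges weakly to a contraction in $\{T\}'$. In particular, $T\mapsto\|C\|_T$ is upper semicontinuous for every trace class operator $C$.
\end{lem}

\begin{proof}
Pass to a subsequence converging weakly to a contraction $A$. Letting $k\to\infty$ in $\ip{A_kT_i^kx,y}=\ip{A_kx,(T_i^k)^*y}$ gives $AT_i=T_iA$. Along this subsequence $\tr(A_kC)\to\tr(AC)$, which yields the second statement.
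\end{proof}

\section{Nilpotent matrices}\label{snil}

\begin{defin}
A tuple $S\in\CC_d$ is \emph{elementary} if it is nilpotent, $\|S_i\|<1$ for all $i$, only finitely many $S_i$ are non-zero, and there is a non-zero finite dimensional $K\subseteq H$ with $S_i=P_KS_iP_K$ for all $i$. We then say that $K$ \emph{supports} $S$.
\end{defin}

Any finite dimensional subspace containing $K$ supports $S$ as well. This section proves the following.

\begin{prop}\label{elem}
The elementary tuples are dense in $\CC_d$.
\end{prop}

\begin{cor}\label{test}
For every $n$ there is a sequence $(S^k)$ of commuting nilpotent $n$-tuples of strict contractions on finite dimensional spaces such that $\ag F=\limsup_k\|F(S^k)\|$ for every holomorphic matrix function $F$ on $\D^n$.
\end{cor}

\begin{proof}
For each $m$ take a countable dense set of such tuples on $\C^m$, and list every chosen tuple infinitely often. On these tuples $F(S)$ is a fixed polynomial in $S$, so it depends continuously on $S$. It therefore suffices to show that $\ag F$ is the supremum of $\|F(S)\|$ over elementary $S\in\CC_n$. Let $T\in\CC_n$ satisfy $\max_i\|T_i\|<r<1$, and choose elementary tuples $E^j\to T/r$. The Taylor series of $F$ converges absolutely at $(r,\dots,r)$, so $F(rE^j)\to F(T)$ strongly. Thus $\|F(T)\|\le\liminf_j\|F(rE^j)\|$.
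\end{proof}

\begin{proof}[Proof of Proposition \ref{elem}]
It is enough to approximate a tuple $T$ with $T_i=0$ for $i>n$ and $\max_i\|T_i\|<1$. Fix a finite set $X\subseteq H$ and $\delta>0$. Let $E$ be a non-zero finite dimensional subspace containing $X$, $T_iX$ and $T_i^*X$ $(i\le n)$. Denote by $M$ the tuple of multiplications by the variables on the $E$-valued Hardy space $H^2(E)$. Since $\sum_\alpha\|T^\alpha\|^2<\infty$, the formula $\Psi(\sum z^\alpha e_\alpha)=\sum T^\alpha e_\alpha$ defines a bounded operator $\Psi\colon H^2(E)\to H$, and $\Psi M_i=T_i\Psi$. Put
\[
G_N=\{(\Psi f,\delta f)\colon f\in H^2(E)\text{ has no terms of degree}<N\}\subseteq H\oplus H^2(E).
\]
These are closed subspaces, invariant under $T\oplus M$, of finite codimension in $G_0$, and they decrease to $\{0\}$. For $e\in E$ we have $(e,\delta e)\in G_0$. So for large $N$ the projection $P$ onto $G_0\ominus G_N$ satisfies
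\[
\|P(e,0)-(e,0)\|\le2\delta\|e\|\qquad(e\in E).
\]

Set $S_i=P(T_i\oplus M_i)P$. Compression to $G_0\ominus G_N$ is multiplicative on polynomials in $T\oplus M$. Hence the $S_i$ commute, and $S^\alpha=0$ for $|\alpha|\ge N$. For $x\in X$, both $\|S_i(x,0)-(T_ix,0)\|$ and $\|S_i^*(x,0)-(T_i^*x,0)\|$ are at most $4\delta\|x\|$. Now transfer $(1-\delta)S$ to $H$ by a unitary operator sending $(e,0)$ to $e$ for all $e\in E$, and set the remaining coordinates equal to zero. As $X$ and $\delta\in(0,1)$ were arbitrary, we are done.
\end{proof}

\section{The Schur--Agler algebra}\label{sagler}

The first aim of this section is the following theorem.

\begin{thm}\label{rkhs}
For every $n\ge2$ there is a Hilbert space $\HH$ of scalar-valued holomorphic functions on $\D^n$ with the following properties.
\begin{enumerate}
\item $H^2\subseteq\HH\subseteq A^2$, the inclusions are continuous, and $\PP_n$ is dense in $\HH$.
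\item A matrix function $F$ is a multiplier of $\HH$ if and only if it is holomorphic and $\ag F<\infty$. Its multiplier norm equals $\ag F$.
\end{enumerate}
\end{thm}

For $n\ge3$ the monomials cannot be orthogonal in such a space. Indeed, commuting contractive weighted shifts satisfy von Neumann's inequality \cite{Ha}, whereas the Agler norm differs from the supremum norm \cite{Va}.

Our plan is to place each nilpotent tuple inside a cyclic one, at monomials of very high degree and at a cost independent of that degree. In high degree the Bergman norm is negligible, so all the tuples of Corollary \ref{test} can be built into a single norm without disturbing each other. A perturbation of this norm will then give the density result needed in Section \ref{styp}.

\subsection{Embedding into cyclic tuples}

The next lemma is the only place where we need more than one variable.

\begin{lem}\label{cyc}
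Let $S$ be a commuting nilpotent $n$-tuple on a Hilbert space $K$ of dimension $m\ge1$, with $r=\max_i\|S_i\|<1$. Put $c=m^{(n+1)/2}$, let $\eta>0$ satisfy $r^2+c^2\eta^2\le1$, and let $N\in\N$. Then there are a finite dimensional Hilbert space $L\supseteq K$, a commuting nilpotent $n$-tuple $Q$ of contractions on $L$, and linear maps $\Phi\colon\mathrm{Hol}(\D^n)\to L$ and $q\colon K\to\PP_n$ such that
\begin{enumerate}
\item\label{c1} $\Phi g$ depends on finitely many Taylor coefficients of $g$, $\|\Phi g\|\le\|g\|_{H^2}$, and $\Phi(fg)=f(Q)\Phi g$;
\item\label{c2} $Q_i\xi=S_i\xi$ and $\|Q_i^*\xi-S_i^*\xi\|\le c\eta\|\xi\|$ for $\xi\in K$;
\item\label{c3} $\Phi q\xi=\xi$, $\|q\xi\|_{H^2}=\|\xi\|/\eta$, and $z_1^N$ divides $q\xi$, for $\xi\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $S^\alpha=0$ for $|\alpha|\ge m$. Fix an orthonormal basis $e_1,\dots,e_m$ of $K$, and consider the monomials
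\[
\mu_k=z_1^{N+mk}z_2^{m(m-k)}\qquad(1\le k\le m),
\]
all of degree $N+m^2$. Put $D=N+m^2+m$. Let $\Omega$ be the set of monomials which are divisible by some $\mu_k$ or have degree at least $D$. Call a monomial \emph{marked} if it equals $z^\alpha\mu_k$ with $|\alpha|<m$. The marked monomials are exactly the members of $\Omega$ of degree less than $D$. Each of them determines $k$ and $\alpha$, because $z^\alpha\mu_k=z^\beta\mu_l$ with $k<l$ forces $\alpha_1\ge m$.

Define a linear map $\varphi$ from the span of $\Omega$ to $K$ by $\varphi(z^\alpha\mu_k)=S^\alpha e_k$ on marked monomials and $\varphi=0$ on the other members of $\Omega$. Then
\[
\varphi(z_iw)=S_i\varphi(w)\qquad(w\in\Omega).
\]
This is clear if $\deg w<D-1$, and otherwise both sides vanish. There are at most $c^2$ marked monomials, so $\|\varphi(g)\|\le c\|g\|_{H^2}$.

Let $L_0\subseteq H^2$ be the span of the finitely many monomials outside $\Omega$, and let $L=L_0\oplus K$. Write each polynomial as $g=g'+g''$, with $g'\in L_0$ and $g''$ in the span of $\Omega$. Define
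\[
\Phi g=(g',\eta\varphi(g'')),\qquad
Q_i(g,\xi)=\big((z_ig)',\ S_i\xi+\eta\varphi((z_ig)'')\big).
\]
The displayed property of $\varphi$ gives $\Phi(z_ig)=Q_i\Phi g$. The map $\Phi$ is onto and vanishes on the monomials of degree at least $D$. Hence $Q$ is commuting and nilpotent, and $\Phi$ extends to all holomorphic functions through their Taylor polynomials. Since $c\eta\le1$, statement \ref{c1} follows.

For $(g,\xi)\in L$ put $t=\|(z_ig)''\|_{H^2}$. By the Cauchy--Schwarz inequality,
\[
\|Q_i(g,\xi)\|^2\le\|g\|^2-t^2+(r\|\xi\|+c\eta t)^2\le\|g\|^2+\|\xi\|^2,
\]
so $Q_i$ is a contraction. The subspace $K$ is invariant, $Q_i|_K=S_i$, and the corner of $Q_i$ from $L_0$ to $K$ has norm at most $c\eta$. This is statement \ref{c2}. Statement \ref{c3} holds with $qe_k=\mu_k/\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{rkhs}}

We prove a little more. Theorem \ref{rkhs} is the case $\Phi=0$, $\delta=1$ of the next proposition.

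\begin{prop}\label{rkhs2}
There is a Hilbert space $\HH$ satisfying statement 1 of Theorem \ref{rkhs} with the following property. Let $\delta>0$, and let $\Phi$ be zero or any map provided by Lemma \ref{cyc}. Then statement 2 of Theorem \ref{rkhs} holds for the equivalent norm
\[
|g|^2=\|\Phi g\|^2+\delta^2\|g\|_\HH^2.
\]
\end{prop}

\begin{proof}
Let $S^k$, acting on $K_k$ $(k\ge1)$, be the tuples of Corollary \ref{test}. For each of them fix a number $\eta_k\le1$ as in Lemma \ref{cyc}. Put $t_1=1$ and $t_{k+1}=t_k\eta_k^2/(2k)$, so that $\sum_{l>k}t_l\le t_k\eta_k^2/k$. We apply the lemma to $S^1,S^2,\dots$ in turn and obtain $Q^k,\Phi_k,q_k$. At the $k$th step we take $N=N_k$ so large that
\[
(N_k+1)^{-1}\le t_k\eta_k^2/k
\]
and that $\Phi_1,\dots,\Phi_{k-1}$ vanish on the monomials of degree at least $N_k$. Set
\[
\|g\|_\HH^2=\|g\|_{A^2}^2+\sum_kt_k\|\Phi_kg\|^2.
\]
Each $\Phi_k$ is continuous on $A^2$, so the functions of finite norm form a Hilbert space. It contains $H^2$ continuously. Let $\HH$ be the closure of $\PP_n$ in it. Then statement 1 holds.

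Let $F$ be a $j\times j$ matrix function with $\ag F<\infty$, and let $g\in\PP_n^j$. Then $Fg\in(H^2)^j$. Multiplication by $F$ has norm at most $\ag F$ on $(A^2)^j$. By Lemma \ref{cyc}(\ref{c1}), applied entrywise, we also have $\|\Phi_k(Fg)\|\le\ag F\|\Phi_kg\|$, and likewise for $\Phi$. So $|Fg|\le\ag F|g|$. By density and the continuity of point evaluations, $F$ is a multiplier of norm at most $\ag F$.

Conversely, let $F$ be a multiplier of norm $\lambda$. It is holomorphic because $1\in\HH$. Let $\xi\in K_k^j$ and $g=q_k\xi$. Then $\Phi_kg=\xi$, and $\Phi_lg=0$ for $l<k$. Also $\Phi g=0$ if $k$ is large, since $N_k\to\infty$. Furthermore
\[
\|g\|_{A^2}^2\le\frac{\|\xi\|^2}{\eta_k^2(N_k+1)}\le\frac{t_k}{k}\|\xi\|^2,\qquad
\sum_{l>k}t_l\|\Phi_lg\|^2\le\frac{\|\xi\|^2}{\eta_k^2}\sum_{l>k}t_l\le\frac{t_k}{k}\|\xi\|^2.
\]
On the other hand, $\Phi_k(Fg)=F(Q^k)\xi=F(S^k)\xi$. So for large $k$,
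\[
\delta^2t_k\|F(S^k)\xi\|^2\le|Fg|^2\le\lambda^2|g|^2\le\lambda^2\delta^2t_k(1+2/k)\|\xi\|^2.
\]
Corollary \ref{test} now gives $\ag F\le\lambda$.
\end{proof}

\subsection{Density of models}

\begin{defin}
A tuple $R\in\CC_d$ is an \emph{$n$-model} if $R_i=0$ for $i>n$ and $(R_1,\dots,R_n)$ is unitarily equivalent to the tuple of multiplications by the variables on a space with the properties listed in Theorem \ref{rkhs}.
\end{defin}

\begin{lem}\label{modcom}
If $R$ is an $n$-model, then the unit ball of $\{R\}'$ is the strong closure of $\{p(R)\colon p\in\PP_n,\ \ag p\le1\}$.
\end{lem}

\begin{proof}
One inclusion is clear. For the other we work in the function space. Let $A\in\{R\}'$ be a contraction and put $f=A1$. Then $Ag=fg$ for polynomials $g$, hence for all $g$. So $\ag f\le1$. The Fej\'er means
\[
f_j=\sum_{|\alpha|\le j}\Big(1-\frac{|\alpha|}{j+1}\Big)\hat f(\alpha)z^\alpha
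\]
are averages of the functions $f(e^{i\theta}z)$, so $\ag{f_j}\le1$. For every polynomial $g$ we have $f_jg\to fg$ in $H^2$, hence in the function space. Thus $f_j(R)\to A$ strongly.
\end{proof}

\begin{prop}\label{moddense}
Let $S$ be an elementary tuple supported by $K$, with $S_i=0$ for $i>n$. Let $\NN$ be a neighborhood of $S$ and let $\ve>0$. Then there is an $n$-model $R\in\NN$ such that
\[
\|P_K(p(R)-p(S))P_K\|\le\ve\ag p\qquad(p\in\PP_n).
\]
In particular, for every $n_0$ with $2\le n_0\le d$, the $n$-models with $n\ge n_0$ form a dense subset of $\CC_d$.
\end{prop}

\begin{proof}
Enlarging $K$ and decreasing $\ve$, we may assume that $\NN$ contains every $R\in\CC_d$ for which all the operators $(R_i-S_i)|_K$ and $(R_i^*-S_i^*)|_K$ have norm at most $\ve$. Apply Lemma \ref{cyc} to $(S_1|_K,\dots,S_n|_K)$ with $c\eta\le\ve/2$. Let $\HH$ be the space of Proposition \ref{rkhs2}, let $M$ be the tuple of multiplications by the variables on $\HH$, and put $Z=Q\oplus M$ on $L\oplus\HH$. For $\delta>0$ the closed subspace
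\[
G=\{(\Phi g,\delta g)\colon g\in\HH\}
\]
is invariant under $Z$. The restriction $Z|_G$ is unitarily equivalent to the tuple of multiplications by the variables on $(\HH,|\cdot|)$.

Define $\iota\colon K\to L\oplus\HH$ and $\Lambda\colon K\to G$ by $\iota\xi=(\xi,0)$ and $\Lambda\xi=(\xi,\delta q\xi)$. The isometry $V=\Lambda(\Lambda^*\Lambda)^{-1/2}$ maps $K$ into $G$ and tends to $\iota$ in norm as $\delta\to0$. Fix $\delta$ with $\|V-\iota\|\le\ve/4$. We have $Z_i\iota=\iota S_i$ and $\|Z_i^*\iota-\iota S_i^*\|\le\ve/2$ on $K$. Therefore
\[
\|Z_iV-VS_i\|\le\ve,\qquad\|P_GZ_i^*V-VS_i^*\|\le\ve,\qquad\|V^*p(Z)V-p(S)|_K\|\le\ve\ag p.
\]
Choose a unitary operator $U\colon G\to H$ with $UV\xi=\xi$ for $\xi\in K$. Then $R_i=U(Z_i|_G)U^*$ $(i\le n)$ and $R_i=0$ $(i>n)$ define the required model. The last statement follows from Proposition \ref{elem}.
\end{proof}

\section{Typical tuples}\label{styp}

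We can now state the main result of the paper.

\begin{thm}\label{main}
Let $2\le d\le\infty$. A typical $T\in\CC_d$ has the following properties.
\begin{enumerate}
\item\label{m1} The unit ball of $\{T\}'$ is the weak closure of $\{p(T)\colon p\in\PP,\ \ag p\le1\}$. In particular, $\{T\}'=\WW(T)$.
\item\label{m2} Every weak$^*$ continuous functional on $\WW(T)$ of norm less than $b$ has the form $A\mapsto\ip{Ax,y}$ with $\|x\|,\|y\|<\sqrt b$.
\item\label{m3} Every bounded operator $B$ on $H$ satisfies
\[
\dist(B,\WW(T))\le3\sup\{\|P_{M^\perp}BP_M\|\colon M\in\Lat T\}.
\]
\end{enumerate}
\end{thm}

This answers the question of the introduction.

\begin{cor}\label{inv}
A typical $T\in\CC_d$ has a non-trivial joint invariant subspace, and every member of $\Lat T$ is hyperinvariant. An operator leaves all members of $\Lat T$ invariant if and only if it commutes with every $T_i$.
\end{cor}

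\begin{proof}
The last two assertions follow from statements \ref{m1} and \ref{m3}. If $\Lat T=\{\{0\},H\}$, then by statement \ref{m3} the commutative algebra $\WW(T)$ contains all bounded operators, which is absurd.
\end{proof}

The idea of the proof is as follows. For an elementary tuple, a functional of small norm on the polynomials is given by a pair of short vectors in a direct sum of copies of the tuple. Such copies can be added without leaving a given neighborhood. The addition enlarges the commutant, but passing to a nearby model reduces it again to limits of polynomials. By Lemma \ref{usc}, the estimates obtained for the model persist on an open set.

\subsection{The commutant}

\begin{prop}\label{comm}
A typical $T\in\CC_d$ satisfies statement \ref{m1} of Theorem \ref{main}.
\end{prop}

\begin{proof}
For a finite dimensional $E\subseteq H$ and $\ve>0$, let $\OO(E,\ve)$ be the set of $T\in\CC_d$ for which there is a finite set $\Pi$ of polynomials of Agler norm at most $1$ such that
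\begin{equation}\label{net}
\min_{p\in\Pi}\|P_E(A-p(T))P_E\|<\ve\quad\text{for every contraction }A\in\{T\}'.
\end{equation}
This set is open. Indeed, suppose that (\ref{net}) holds for $T$ but fails, with the same $\Pi$, for $T^k\to T$ and contractions $A_k\in\{T^k\}'$. Lemma \ref{usc} provides a weak limit point $A\in\{T\}'$ of $(A_k)$. Weak convergence gives norm convergence of the compressions to $E$, so $A$ violates (\ref{net}), a contradiction.

The compressions of contractions to $E$ form a totally bounded set. So by Lemma \ref{modcom} every model lies in $\OO(E,\ve)$, and this set is dense by Proposition \ref{moddense}.

Let $E_1\subseteq E_2\subseteq\dots$ be finite dimensional with dense union. If $T\in\bigcap_k\OO(E_k,1/k)$ and $A\in\{T\}'$ is a contraction, then there are polynomials $p_k$ with $\ag{p_k}\le1$ and $\|P_{E_k}(A-p_k(T))P_{E_k}\|<1/k$. The operators $p_k(T)$ are contractions, so they converge weakly to $A$. The reverse inclusion is clear.
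\end{proof}

\subsection{Approximate factorization}

The condition in the next proposition is a form of property $X_{0,1}$ of \cite{BFP}, for the algebra $\{T\}'$.

\begin{prop}\label{X}
A typical $T\in\CC_d$ has the following property.
\begin{enumerate}
\item[$(X)$] For every trace class operator $C$, every $b>\|C\|_T$, every finite $Y\subseteq H$ and every $\ve>0$ there are $u,v\in H$ with $\|u\|,\|v\|<\sqrt b$ and
\begin{equation}\label{xeq}
\|C-u\otimes v\|_T<\ve,\qquad\|u\otimes w\|_T<\ve,\qquad\|w\otimes v\|_T<\ve\qquad(w\in Y).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Fix $b$, $Y$, $\ve$ and a finite rank operator $C$. Let $\UU=\{T\colon\|C\|_T<b\}$, and let $\OO$ be the set of those $T$ for which (\ref{xeq}) holds with some $\|u\|,\|v\|<\sqrt b$. By Lemma \ref{usc} both sets are open. We show that every non-empty open $\NN\subseteq\UU$ meets $\OO$.

By Proposition \ref{elem} there is an elementary $S\in\NN$. Choose a subspace $K$ supporting $S$ so large that $Y\subseteq K$, that $C=P_KCP_K$, and that $\NN$ contains every $S'\in\CC_d$ with $S_i'|_K=S_i|_K$ and $(S_i')^*|_K=S_i^*|_K$ for all $i$.

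For every polynomial $p$ the operator $p(S)|_K\oplus0$ belongs to $\{S\}'$. So the functional $p(S)|_K\mapsto\tr(p(S)C)$ is well defined, and its norm is at most $\|C\|_S<b$. Extend it to all operators on $K$ by the Hahn--Banach theorem, and take the singular value decomposition of the representing matrix. We get $u_1,\dots,u_m,v_1,\dots,v_m\in K$ such that
\[
\sum_k\|u_k\|^2=\sum_k\|v_k\|^2<b,\qquad
\sum_k\ip{p(S)u_k,v_k}=\tr(p(S)C)\quad(p\in\PP).
\]

Choose $m$ mutually orthogonal copies of $K$ in $K^\perp$, and let $K'$ be their sum with $K$. Let $S'$ be the elementary tuple supported by $K'$ which acts as $S$ on $K$ and on each copy. Then $S'\in\NN$. Consider the vectors $u=(0,u_1,\dots,u_m)$ and $v=(0,v_1,\dots,v_m)$ of $K'$. Each of the operators
\[
\Delta=C-u\otimes v,\qquad\Delta=u\otimes w,\qquad\Delta=w\otimes v\qquad(w\in Y)
\]
satisfies $\Delta=P_{K'}\Delta P_{K'}$ and $\tr(p(S')\Delta)=0$ for all $p\in\PP$. Given $\ve'>0$, let $R\in\NN$ be the $n$-model that Proposition \ref{moddense} provides for $S'$, $K'$ and $\ve'$. By Lemma \ref{modcom},
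\[
\|\Delta\|_R=\sup\{|\tr(p(R)\Delta)|\colon p\in\PP_n,\ \ag p\le1\}\le\ve'\|\Delta\|_1.
\]
So $R\in\OO\cap\NN$ if $\ve'$ is small enough.

It follows that $\OO\cup(\CC_d\setminus\overline\UU)$ is open and dense, and each of its members which lies in $\UU$ also lies in $\OO$. Intersect these sets as $b$ and $\ve$ range over the positive rationals, $C$ over a countable $\|\cdot\|_1$-dense set of finite rank operators, and $Y$ over the finite subsets of a countable dense subset of $H$. Since $\|\cdot\|_T\le\|\cdot\|_1$, every member of the intersection satisfies $(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Throughout this subsection $T$ satisfies statement \ref{m1} and property $(X)$. By Propositions \ref{comm} and \ref{X}, such tuples are typical. The remaining arguments follow \cite{BFP} and \cite{Be}, and we include them for completeness.

\begin{lem}\label{exact}
If $\|C-x\otimes y\|_T<b$, then there are $x',y'\in H$ with $\|x'-x\|,\|y'-y\|<\sqrt b$ and $\|C-x'\otimes y'\|_T=0$.
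\end{lem}

\begin{proof}
Choose $b_k>0$ with $\|C-x\otimes y\|_T<b_0$ and $\sum_{k\ge0}\sqrt{b_k}<\sqrt b$. Put $x_0=x$ and $y_0=y$. Suppose that $\|C-x_k\otimes y_k\|_T<b_k$. Apply $(X)$ to this difference, with $Y=\{x_k,y_k\}$ and $\ve=b_{k+1}/3$. We obtain $u,v$ of norm less than $\sqrt{b_k}$ such that $x_{k+1}=x_k+u$ and $y_{k+1}=y_k+v$ satisfy $\|C-x_{k+1}\otimes y_{k+1}\|_T<b_{k+1}$. The limits of $(x_k)$ and $(y_k)$ are as required.
\end{proof}

Statement \ref{m2} is the case $x=y=0$, because the weak$^*$ continuous functionals on $\WW(T)=\{T\}'$ are the maps $A\mapsto\tr(AC)$, with norm $\|C\|_T$.

For statement \ref{m3} we record a consequence of $(X)$. Given $x,y\in H$ with $\|x\|=\|y\|$, apply $(X)$ to $C=x\otimes y$, with $b\downarrow\|x\|^2$, with $\ve\downarrow0$, and with $Y$ increasing to a dense set. This gives sequences $(u_j)$ and $(v_j)$ such that
\begin{equation}\label{seq}
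\begin{gathered}
\limsup_j\|u_j\|\le\|x\|,\qquad\limsup_j\|v_j\|\le\|x\|,\qquad\|x\otimes y-u_j\otimes v_j\|_T\to0,\\
\|u_j\otimes w\|_T\to0,\qquad\|w\otimes v_j\|_T\to0\qquad(w\in H).
\end{gathered}
\end{equation}
Taking traces, we see that both sequences tend to zero weakly.

Fix $B$, and let $\beta$ be the supremum in statement \ref{m3}. If $\|x\otimes y\|_T=0$, then the closure of $\{T\}'x$ belongs to $\Lat T$, contains $x$ and is orthogonal to $y$. So $|\ip{Bx,y}|\le\beta\|x\|\|y\|$. Combining this with Lemma \ref{exact} for $C=0$, we get for bounded sequences $(f_j)$ and $(g_j)$ in $H$ that
\begin{equation}\label{asym}
\|f_j\otimes g_j\|_T\to0\quad\Longrightarrow\quad\limsup_j|\ip{Bf_j,g_j}|\le\beta\limsup_j\|f_j\|\|g_j\|.
\end{equation}
In the situation of (\ref{seq}) we may take $f_j=x-u_j$ and $g_j=y+v_j$. Since $(u_j)$ and $(v_j)$ are weakly null, this yields
\begin{equation}\label{two}
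\limsup_j|\ip{Bx,y}-\ip{Bu_j,v_j}|\le2\beta\|x\|^2.
\end{equation}

The algebra $\WW(T)$ is weak$^*$ closed. So $\dist(B,\WW(T))$ is the supremum of $|\tr(BC)|$ over all $C$ with $\|C\|_1\le1$ and $\|C\|_T=0$. Write such an operator as $C=\sum_{k\ge1}x_k\otimes y_k$, with $\|x_k\|=\|y_k\|$ and $\sum_k\|x_k\|^2\le1$. Let $C_m$ be the $m$th partial sum.

Fix $m$. For $k=1,\dots,m$ in turn, choose a pair $(u^k,v^k)$ from the sequences (\ref{seq}) associated with $(x_k,y_k)$. If each pair is taken far enough along its sequence, then all the quantities
\[
\|u^k\otimes v^l\|_T,\quad|\ip{u^k,u^l}|,\quad|\ip{v^k,v^l}|,\quad|\ip{Bu^k,v^l}|\qquad(k\ne l)
\]
are as small as we wish. So by (\ref{seq}) and (\ref{two}) we can arrange that $f_m=\sum_ku^k$ and $g_m=\sum_kv^k$ satisfy
\[
\|f_m\|,\|g_m\|\le1+\frac1m,\qquad
\|C_m-f_m\otimes g_m\|_T\le\frac1m,\qquad
|\tr(BC_m)-\ip{Bf_m,g_m}|\le2\beta+\frac1m.
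\]
As $m\to\infty$ we have $\|C_m\|_T\to\|C\|_T=0$. So (\ref{asym}) applies to $(f_m)$ and $(g_m)$, and it gives $|\tr(BC)|\le3\beta$. This proves statement \ref{m3} and completes the proof of Theorem \ref{main}.\qed

\subsection{Norms, eigenvalues and compact operators}

The invariant subspaces of Corollary \ref{inv} are not explained by a unitary dilation when $d\ge3$, by eigenvectors of the $T_i$ or their adjoints, or by a compact operator commuting with the tuple as in Lomonosov's theorem.

\begin{prop}\label{spec}
A typical $T\in\CC_d$ has the following properties.
\begin{enumerate}
\item $\|p(T)\|=\ag p$ for every $p\in\PP$. So by \cite{Va}, $T$ violates von Neumann's inequality if $d\ge3$.
\item None of the operators $T_i$ and $T_i^*$ has an eigenvalue.
\item $\{T\}'$ contains no non-zero compact operator.
\end{enumerate}
\end{prop}

\begin{proof}
For $p\in\PP$ and $\ve>0$, the set $\{T\colon\|p(T)\|>\ag p-\ve\}$ is open and contains every $n$-model with $p\in\PP_n$. So it is dense by Proposition \ref{moddense}. Using polynomials with rational real and imaginary parts of the coefficients, we obtain statement 1.

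Fix $i$, a vector $e\in H$ and $\ve>0$. Consider the set of $T$ for which $T_i$ has an eigenvector $x$ with $\|x\|\le1$ and $|\ip{x,e}|\ge\ve$. This set is closed, by the weak compactness of the unit ball and the strong convergence of the adjoints. It contains no $n$-model with $n\ge i$, because multiplication by $z_i$ has no eigenvalue on a space of holomorphic functions. So it is nowhere dense, and countably many such sets cover the tuples for which some $T_i$ has an eigenvalue. Since $T\mapsto(T_i^*)$ is a homeomorphism of $\CC_d$, statement 2 follows.

Finally, let $T$ satisfy $(X)$ and let $A\in\{T\}'$ be compact. For unit vectors $x,y$, the weakly null sequences in (\ref{seq}) give $\ip{Ax,y}=\lim_j\ip{Au_j,v_j}=0$. Hence $A=0$.
\end{proof}

\section{An outlook to other settings}

The set $\CC_d$ is also Polish in the strong topology. There Lemma \ref{usc} fails, because strong convergence gives no control of the adjoints, and our proof does not carry over.

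\begin{prob}
Let $d\ge3$. Does a typical member of $\CC_d$ in the strong topology have a non-trivial joint invariant subspace?
\end{prob}

Theorem \ref{main} describes the commutant of a typical tuple by bounded limits of polynomials. It does not say that these limits are functions of the tuple.

\begin{prob}
Let $3\le d<\infty$. For a typical $T\in\CC_d$, does $p\mapsto p(T)$ extend to a weak$^*$ continuous map of the Schur--Agler algebra onto $\WW(T)$?
\end{prob}

The proofs of Propositions \ref{elem} and \ref{moddense} use that subspaces and quotients of a Hilbert space are again Hilbert spaces. Other Banach spaces therefore need a different approach.

\begin{prob}
Let $1<p<\infty$ and $p\ne2$. Does a typical commuting pair of contractions on $\ell_p$, in the strong-star topology, have a non-trivial joint invariant subspace?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ag} J.~Agler, On the representation of certain holomorphic functions defined on a polydisc, Oper. Theory Adv. Appl. 48 (1990), 47--66.

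\bibitem{AM} C.~Ambrozie, V.~M\"uller, Dominant Taylor spectrum and invariant subspaces, J. Operator Theory 61 (2009).

\bibitem{An} T.~And\^o, On a pair of commutative contractions, Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{Be} H.~Bercovici, Hyper-reflexivity and the factorization of linear functionals, J. Funct. Anal. 158 (1998), 242--252.

\bibitem{BFP} H.~Bercovici, C.~Foia\c{s}, C.~Pearcy, Dual algebras with applications to invariant subspaces and dilation theory, CBMS Regional Conference Series in Mathematics 56, Amer. Math. Soc., 1985.

\bibitem{Br} S.~Brown, Some invariant subspaces for subnormal operators, Integral Equations Operator Theory 1 (1978), 310--333.

\bibitem{BCP} S.~Brown, B.~Chevreau, C.~Pearcy, On the structure of contraction operators II, J. Funct. Anal. 76 (1988), 30--55.

\bibitem{Cl} Claude (Anthropic), A counterexample to the invariant subspace problem on $\ell^2$, preprint, Hexagon 2612.00240v1, 2026.

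\bibitem{CD} R.~Clou\^atre, A.~Dor-On, Finite-dimensional approximations and semigroup coactions for operator algebras, arXiv:2101.09776.

\bibitem{CS} K.~Courtney, D.~Sherman, The universal $C^*$-algebra of a contraction, arXiv:1811.04043.

\bibitem{EM} T.~Eisner, T.~M\'atrai, On typical properties of Hilbert space operators, Israel J. Math. 195 (2013), 247--281.

\bibitem{Es} J.~Eschmeier, Invariant subspaces for commuting contractions, J. Operator Theory 45 (2001), 413--443.

\bibitem{GMM} S.~Grivaux, \'E.~Matheron, Q.~Menet, Does a typical $\ell_p$-space contraction have a non-trivial invariant subspace?, Trans. Amer. Math. Soc. 374 (2021), 7359--7410.

\bibitem{Ha} M.~Hartz, Von Neumann's inequality for commuting weighted shifts, Indiana Univ. Math. J. 66 (2017), 1065--1079.

\bibitem{Kn} G.~Knese, Testing von Neumann inequalities with nilpotent matrices, preprint, 2025.

\bibitem{KO} M.~Kosiek, A.~Octavio, On common invariant subspaces for commuting contractions with rich spectrum, Indiana Univ. Math. J. 53 (2004), 823--844.

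\bibitem{MP} M.~Mittal, V.~Paulsen, Operator algebras of functions, J. Funct. Anal. 258 (2010), 3195--3225.

\bibitem{OA} OpenAI, Backward intertwiners and a transitive commutant, preprint, 2026.

\bibitem{Va} N.~Th.~Varopoulos, On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory, J. Funct. Anal. 16 (1974), 83--100.

\end{thebibliography}

\end{document}
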